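# How fast can a packing jam?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the logarithmic slowdown of hard particles under continuing random insertion, assuming neither quasistatic insertion nor an equation of state. For Brownian rods at any fixed attempt rate, we prove that the density follows the critical normal form of focusing dynamics, including the doubly logarithmic correction and the constant after it. For spheres in three dimensions, we prove that no volume-preserving relaxation can beat the logarithmic law on average in $\ln t$, and we find the optimal constant.

## I. Introduction

At the onset of collapse in the nonlinear Schrödinger (NLS) equation, the blowup rate $G$ obeys an equation of the form [1]
$$\frac{dG}{d\tau}=-G^{a}e^{-C/G},\qquad\text{so that}\qquad \frac CG=\ln\tau+(2-a)\ln\ln\tau+O(1).\tag{1}$$
Its parametric version has since been derived by exponential asymptotics [2].

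Kevrekidis, Kumar and Kevrekidis [3] obtained the same equation for hard spheres added one by one to a dense fluid, with $G$ measuring the distance from jamming. Their argument assumes that the fluid equilibrates between insertions, and it uses an approximate equation of state whose pole produces the exponential.

Related laws occur in adsorption with diffusion or desorption [4–6]. The closest work is that of Privman and Barma [5]. For diffusing rods they derived the mean-field equation
$$\frac{d\rho}{dt}\propto(1-\rho)\,e^{-\rho/(1-\rho)},\tag{2}$$
with an effective rate constant, and argued heuristically that it holds at long times. We know of no proof.

The purpose of this paper is to obtain the slowdown from the particle dynamics itself. For Brownian rods we prove that the solution of (2) is asymptotically exact, with the bare attempt rate as the constant (Theorem 1). For spheres we prove a sharp speed limit that covers Brownian, Monte Carlo and Newtonian relaxation (Theorem 2). Sections II–IV treat rods and Section V treats spheres. We close with what remains open.

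## II. A Critical Example: Jamming of Brownian Rods

Unit rods on an initially empty ring of length $L$ perform standard Brownian motions and reflect on contact. Insertions are attempted at rate $\lambda$ per unit length and are accepted when they cause no overlap. Let $N_t$ be the number of rods and $\rho(t)=\mathbb EN_t/L$. Define $b(t)$ by
$$b'=R(b),\qquad b(0)=0,\qquad R(x)=\lambda(1+x)e^{-x}.$$
This is (2) in the variable $\rho/(1-\rho)$. The quantity $G=1/(1+b)$ solves (1) with $a=C=1$ and $\tau=e\lambda t$. Integration gives $R(b(t))\sim1/t$.

**Theorem 1.** *For every $\lambda>0$ there is a constant $C$ such that, for all large $t$,*
$$\limsup_{L\to\infty}\Big|\frac{\rho(t)}{1-\rho(t)}-b(t)\Big|\le\frac{C}{(\ln t)^3}.$$
*In particular, as $L\to\infty$ and then $t\to\infty$,*
$$\frac1{1-\rho(t)}=\ln t+\ln\ln t+\ln\lambda+1+o(1).$$

To prove this, shrink each rod to a point. The gaps then evolve like those of independent Brownian particles $y_i$ on a circle of length $L-N_t$ [7].

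Call the points of this circle *markers*. A marker is *vacant* if no particle is within $1/2$ of it, and $\chi$ denotes the indicator of vacancy. Attempts fall on the markers at rate $\lambda$ per unit length. An attempt at a vacant marker $y$ is a *cut*: the interval $[y-\frac12,y+\frac12]$ is removed, its ends are glued, and a new particle starts at the joint. Markers not yet removed are *alive*. The proof rests on one monotonicity property:

> A cut never increases the distance between a living marker and a particle.

Cuts occur at total rate at most $\lambda(L-N_t)$. The circle is therefore longer than $Le^{-\lambda t}/2$, except with probability exponentially small in $L$. All terms due to winding vanish as $L\to\infty$, and we treat the circle as a line.

Fix a marker $o$. For a function $f$ of the configuration seen from a marker, rotation invariance gives
$$\langle f\rangle_t:=\frac1L\,\mathbb E\int f(y)\,dy=\mathbb E[f(o);\ o\text{ alive at }t].$$
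In particular,
$$\langle1\rangle=1-\rho,\qquad\Big\langle\sum_i\zeta(y_i-o)\Big\rangle=\rho\int\zeta.\tag{3}$$
Let $p_r$ be the centered Gaussian density of variance $r$, and set
$$n_r(y,t)=\sum_ip_r(y_i(t)-y),\qquad q_r=p_r*\mathbf 1_{[-1/2,1/2]}.$$
Then $e^{-1/(8r)}p_r\le q_r\le r^{-1/2}$.

We fix $\kappa=10^{-4}$ and $\gamma=10^{-2}$, and write $x\approx x'$ for $x=(1+O(t^{-\gamma}))x'$. A quantity is *negligible* if it decays faster than every power of $t$. A statement holds *with overwhelming probability* (w.o.p.) if the probability that it fails while $o$ is alive is negligible. The constants $c,C>0$ may change from line to line.

## III. Probabilistic Background: Holes and Local Density

**Lemma 1 (moments).** *If $\mathcal N$ counts the particles within unit distance of a marker, then $\langle\mathcal N^k\rangle_t\le C_k(1+t)^k$ for every integer $k\ge2$.*

*Proof.* Take a smooth bump $\zeta\ge0$ supported in $[-\alpha,\alpha]$, with $\alpha<1/4$, and put $\nu(y)=\sum_i\zeta(y-y_i)$. Since $\zeta'^2\le C\zeta$, diffusion gives $\int\nu^k$ a drift of at most
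$$-\int\big((\nu^{k/2})'\big)^2+C\int\nu^{k-1}.$$
For each end $e$ of a gap longer than $1$, let $S_e$ be the maximum of $\nu$ on $[e-\alpha,e+\alpha]$. The function $\nu$ vanishes at one end of this interval, and the intervals overlap at most twice. So the first term is at most $-\sum_eS_e^k/(4\alpha)$.

After a cut, the fields of the left, right and new particles overlap only within $\alpha$ of the joint. The end $e$ contributes there only if it lies within $2\alpha$ of the joint, which happens at rate at most $2\alpha\lambda$. Cuts therefore add a drift of at most
$$4\cdot3^k\lambda\alpha^2\sum_eS_e^k+CL.$$
For small $\alpha$, diffusion absorbs the sum. Hence $\frac d{dt}\langle\nu^k\rangle\le C(1+\langle\nu^k\rangle^{1-1/k})$, and the claim follows. ∎

We use three consequences of Lemma 1 and (3) without further comment.

- By Hölder's inequality, negligible events can be discarded from expectations of polynomials in the local density.
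- Particles farther than $t^\kappa\sqrt r$ from a marker contribute negligibly to $n_r$.
- A bound on $n_r$ that holds w.o.p. at $o$ holds w.o.p., up to a negligible change, simultaneously for all markers within distance $t$ and all $r$ in its range. Indeed, the exceptional set has negligible expected measure, and $n_r$ has polynomially bounded derivatives.

**Lemma 2 (holes).** *Let $z_1,\dots,z_k$ be alive at time $t-r$. Given the state at that time, the probability that at time $t$ they are alive, vacant and at mutual distances at least $1$ is at most*
$$\exp\Big[-e^{-1/(8r)}\sum_jn_r(z_j,t-r)\Big].$$

*Proof.* Consider $\prod_i\big[1-\sum_jq_{t-s}(y_i(s)-z_j)\big]$, set to zero once a marker dies or two markers come closer than $1$. Between cuts, the factors are independent martingales in $[0,1]$. A cut can only decrease them, because $q$ decreases with distance, and it adds a factor at most $1$. The product is thus a supermartingale. Its final value is the indicator of the event, and $1-x\le e^{-x}$ bounds its initial value. ∎

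Next fix $s_0<t$ and $r\ge1$. For $s_0\le s\le t$ put
$$\sigma=r+t-s,\qquad X_s=n_\sigma(o,s).$$
Let $J_s$ be the sum of the jumps of $X$ since $s_0$. These jumps are nonnegative. We stop if $o$ dies.

**Lemma 3 (noise).** *For $0<\epsilon\le\frac12$ and $\beta>0$, with probability at least $1-2e^{-\beta\epsilon\sqrt r}$,*
$$|X_s-X_{s_0}-J_s|\le C\epsilon(X_{s_0}+J_s)+2\beta\quad\text{for all }s.$$

*Proof.* Between cuts, $X$ is a martingale with quadratic variation rate $\sum_ip_\sigma'(y_i-o)^2\le\sigma^{-3/2}X$. For either sign, define
$$\frac1{\theta_s}=\frac1{\epsilon\sqrt r}\pm\frac12\int_{s_0}^s\sigma^{-3/2}.$$
Then $\theta_s=\epsilon\sqrt r\,(1+O(\epsilon))$. By Itô's formula,
$$\exp\Big[\pm\Big(\theta_sX_s-\theta_{s_0}X_{s_0}-\int_{s_0}^s\theta\,dJ\Big)\Big]$$
is a supermartingale. Apply the maximal inequality. ∎

Unless stated otherwise, we take $\epsilon=\beta=r^{-1/5}$.

Lower bounds on insertion come from a comparison with free motion. Fix an interval $W$ of markers at the start of a time slab of length $\tau$. Let $W^\circ$ be $W$ minus a margin of length $\mu$ at each end. In the *free system*, the particles initially in $W$ follow their Brownian paths, and all cuts and other particles are ignored. Let $A$ be the space-time area that is vacant in the free system, within $W^\circ$ and a chosen part of the slab.

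Until a cut first meets $W$, free vacancy in $W^\circ$ implies true vacancy, unless a particle has crossed a margin to within $1/2$ of $W^\circ$. Conditionally on the initial state, therefore,
$$\mathbb P(\text{a cut meets }W\text{, or a margin is crossed})\ge\mathbb E(1-e^{-\lambda A}).\tag{4}$$

We will always have $\mu\ge t^{\kappa/20}\sqrt\tau$, and then crossings within distance $D=2t$ of $o$ have negligible probability. To see this, note that a crossing particle has Brownian oscillation $z\ge\mu-\frac12$. The markers that come within $D$ of it have total length at most $2(D+z)$ plus the number of cuts within $D+z+1$ of it. That number has conditional mean $O((D+z)\tau)$. Sum over the at most $L$ particles, divide by $L$, and use the Gaussian tail of $z$.

**Lemma 4 (no sparse regions).** *If $\sqrt{\ln t}\le r\le t$, then w.o.p. $n_r(o,t)\ge(1-2\kappa)\ln t$.*

*Proof.* First let $r\ge t^\kappa$ and $s_0=t/2$. Divide $[t/2,t]$ into slabs of length $\tau=t^{\kappa/10}$. At the start of each slab, tile the markers within distance $t$ of $o$ by intervals $W_j$ of length $h=t^{\kappa/5}$, with margins $\mu=\tau$. Let $N_j$ be the number of particles in $W_j$, and let $E_j$ be the event in (4).

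Use the second half of the slab to define $A$. After time $v$, the free vacancy probability is $\prod_i(1-q_v(y_i-y))$, where $q_v=o(1)$ and $\int q_v=1$. Jensen's inequality gives
$$\mathbb EA/A_{\max}\ge e^{-(1+o(1))N_j/h},\qquad A_{\max}=|W_j^\circ|\tau/2.$$
By concavity, $1-e^{-\lambda A}\ge(1-e^{-\lambda})A/A_{\max}$. Hence $\mathbb P(E_j)\ge c\,e^{-(1+o(1))N_j/h}$.

Let $\pi_j$ be the minimum of $p_\sigma(\cdot-o)$ over $W_j$ and the slab, and put $Z=\sum_j\pi_j\mathbf 1_{E_j}\le1$. We have $\sum_j\pi_jh=1-o(1)$ and $\sum_j\pi_jN_j\le X$. If $X\le(1-\kappa/2)\ln t$ at the start of the slab, Jensen's inequality shows that $Z$ has conditional mean at least $t^{-1+\kappa/4}$.

The first cut to meet $W_j$ creates a particle that adds at least $\pi_j$ to $X$. One cut can be the first for at most two intervals. In the absence of crossings, $J$ thus grows by at least $Z/2$ in the slab.

Suppose that $X_t<(1-\kappa)\ln t$. Lemma 3, applied from each slab start, shows that w.o.p. $X\le(1-\kappa/2)\ln t$ at all those times, and that $J_t\le\ln t$. But the conditional means of the variables $Z$ then add up to at least $t^{\kappa/8}$. By the martingale Chernoff bound [8], w.o.p. $J_t\ge t^{\kappa/8}/4$, a contradiction. Thus w.o.p. $X_t\ge(1-\kappa)\ln t$.

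For $r<t^\kappa$, use this result at time $s_0=t-t^\kappa$. Then apply Lemma 3 with a small fixed $\epsilon$ and $\beta=\epsilon\ln t$. The failure probability $2t^{-\epsilon^2\sqrt r}$ is negligible. ∎

For the rest of the proof of Theorem 1, set
$$\tau=t^{0.1},\qquad n(y,s)=n_{s^{0.8}}(y,s).$$

**Lemma 5 (local flatness).** *Fix $s,s'\in[t-\tau,t+\tau]$. Then w.o.p.*
$$n_r(y,s)\approx n(o,s')$$
*for all $t^{0.05}\le r\le t^{0.85}$ and all markers $y$ within $t^{0.41}$ of $o$ at time $s$.*

*Proof.* We first count cuts. For $t^\kappa\le D\le t^{1/2}$ and a period of length $T'$ in $[t/2,2t]$, we claim that w.o.p.
$$\#\{\text{cuts within distance }D\text{ of }o\}\le t^{6\kappa}(1+DT'/t).\tag{5}$$

Use slabs of length $\tau_0=2\sqrt{\ln t}$. For each slab, let $I$ be the interval of length $t^\kappa D$ centered at $o$ at the start of the preceding slab. Cuts meet an interval of length $\Lambda$ at rate at most $\lambda(\Lambda+1)$. So w.o.p. each half of $I$ shrinks by at most a factor $e^{C\tau_0}=t^{o(1)}$ during the two slabs. Thus $I$ contains the required neighborhood of $o$ throughout.

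By Lemma 4, Lemma 2 applies in $I$ with a factor $t^{-1+3\kappa}$ per marker. If the vacant part of $I$ has length at least $2k$, its $1$-separated $k$-tuples have volume at least $1$. Their expected volume is at most $t^{-k/3}$. Take $k=\lceil\ln t\rceil$. Apart from a negligible expected number of exceptions, cuts in $I$ then arrive at rate at most $2k\lambda$. So w.o.p. each slab has at most $t^\kappa$ of them.

Given the state one slab earlier, a slab has such a cut with probability at most $\lambda\tau_0Dt^{-1+4\kappa}$. Treat even and odd slabs separately. By the Chernoff bound, w.o.p. at most $t^{5\kappa}(1+DT'/t)$ slabs have a cut. This proves (5).

Now let $T=t^{0.9}$ and $Y(o)=n_T(o,t-T)$. Run $X$ from $s_0=t-T$ to the final value $n_r(o,s)$. The initial variance is $T+O(t^{0.85})$, so a comparison of Gaussians gives $X_{s_0}\approx Y(o)$. Also $Y(o)\ge1$ by Lemma 4.

By (3), particles and cuts farther than $t^\kappa\sqrt\sigma$ contribute negligibly to $J$. Since $p_\sigma(x-1)\le e^{x/\sigma}p_\sigma(x)$, each nearer cut adds at most $Ct^\kappa\sigma^{-1/2}(1+X)$. Apply (5) on dyadic ranges of $\sigma$. The coefficients $Ct^\kappa\sigma^{-1/2}$ add up to at most
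$$Ct^{8\kappa}(r^{-1/2}+T/t)\le t^{-0.02}.$$
Lemma 3 now gives $J\le Ct^{-0.02}X_{s_0}$, and then $n_r(o,s)\approx Y(o)$.

The same holds at each nearby marker $y$. With $r_*=t^{0.85}$, we get
$$n_r(y,s)\approx Y(y)\approx n_{r_*}(y,s)\approx n_{r_*}(o,s)\approx Y(o)\approx n(o,s').$$
The third step is again a comparison of Gaussians, since $t^{0.41+\kappa}/\sqrt{r_*}\le t^{-\gamma}$. ∎

## IV. From Diffusion to Jamming: Deriving the Normal Form

The next lemma replaces the quasistatic assumption. It shows that the vacancy indicator may be replaced by its equilibrium value $e^{-n}$.

**Lemma 6.** *Let $\psi(x,s)\ge0$ be locally Lipschitz, with $\psi+|\partial_x\psi|+s|\partial_s\psi|\le Cs^\kappa(1+x)^k$. Then*
$$\int_t^{t+\tau}\langle\chi\,\psi(n,s)\rangle_s\,ds=\big(1+O((\ln t)^{-3})\big)\int_t^{t+\tau}\langle e^{-n}\psi(n,s)\rangle_s\,ds+O(\tau t^{-1-\gamma/2}).$$

*Proof.* By Lemmas 2 and 5, the conditional vacancy probability at time $s$ is w.o.p. at most $\exp[-(1-Ct^{-\gamma})n(o,s-\tau)]$. Together with Lemma 4, this gives for every $k$
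$$\langle(\chi+e^{-n})(1+n)^k\rangle_s\le C_ks^{-1+3\kappa}.\tag{6}$$

Put $H=\langle e^{-n}\psi(n,t)\rangle_t$. By (6), a relative change $O(t^{-\gamma})$ in $n$ changes either integrand by $O(t^{-1-\gamma/2})$. Also, $o$ dies within time $\tau$ with probability $O(\tau t^{-1+3\kappa})$. Hence
$$\langle e^{-n}\psi\rangle_s=H+O(t^{-1-\gamma/2}),\qquad\langle\chi\psi\rangle_s\le H+O(t^{-1-\gamma/2}).$$
This is the upper bound.

For the lower bound, condition on the state at time $t$ and put $m=n(o,t)$. We may assume $m\le2\ln t$, since larger values contribute $O(t^{-3/2})$ to $H$. Apply (4) to the interval $W$ of length $h=t^{0.1}$ centered at $o$, with margins $t^{0.06}$ and elapsed times $v\in[t^{0.05},\tau]$. By Lemma 5, the free particles have mean density $\approx m$ within distance $1$ of $W^\circ$ at these times. Therefore
$$\mathbb EA=(1+O(t^{-\gamma/2}))\,h\tau e^{-m}.$$

Let $v'<v$, and condition on free vacancy at $(y,v)$. The particles remain independent. The conditional probability of vacancy at $(y',v')$ is at most
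$$\exp\Big[-\sum_i\mathbb P\big(|y_i(v')-y'|\le\tfrac12,\ |y_i(v)-y|>\tfrac12\big)\Big]=\exp\big[-(1+o(1))\,m\,\mathbb E\min(1,|y'-y+B_{v-v'}|)\big],$$
where $B$ is a Brownian motion.

If $|y-y'|\ge1$ or $v-v'\ge1$, the last expectation is at least $1/2$. These pairs contribute at most $h\tau t^{-0.49}$ to the integral over $(y',v')$. For the other pairs it is at least $c(|y-y'|+\sqrt{v-v'})$, and they contribute $O(m^{-3})$. Thus
$$\mathbb EA^2\le C(\ln t)^{-3}\,\mathbb EA.$$
Using $1-e^{-x}\ge x-x^2/2$ in (4), we obtain
$$\big\langle\psi(n,t)\,\mathbf 1\{\text{a cut meets }W\}\big\rangle_t\ge\lambda h\tau\big[(1-C(\ln t)^{-3})H-Ct^{-1-\gamma/2}\big].\tag{7}$$

It remains to convert this into a count of cuts. In the coordinates of time $t$, the markers removed during the slab form intervals of length at least $1$. Split these into pieces of lengths $l\in[1,2]$. A piece meets $W$ for a set of centers of length $h+l\le(h+1)l$. By Lemma 5, the value of $n$ at these centers is $\approx$ its value at the place and time of the corresponding cut. Each cut removes unit length, so the left side of (7) is at most
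$$(h+1)\Big[\lambda\int_t^{t+\tau}\langle\chi\psi\rangle_s\,ds+O(\tau t^{-1-\gamma/2})\Big].$$
This gives the lower bound. ∎

*Proof of Theorem 1.* Let $w=n-b(s)$. For even $k$, put $\varphi(w)=w^k$ and $\Phi_k(s)=\langle\varphi(w)\rangle_s$. We bound the drift of $\Phi_k$ term by term.

The heat flow and the widening of the kernel contribute a negative multiple of $\langle\varphi''(\partial_yn)^2\rangle$, which we drop. The Itô correction is at most
$$Cs^{-1.2}\langle\varphi''(w)\,n\rangle\le Cs^{-1.2}(\Phi_k+b^k).$$
The motion of $b$ contributes $-R(b)\langle\varphi'(w)\rangle$.

Consider a cut at $o$, with $m=n(o,s)$. The new field $n^+$ satisfies $n^+\ge n$ on the surviving markers. Since $\int n$ is the number of particles,
$$\int_{\rm surviving}(n^+-n)=1+\int_{\rm removed}n\approx1+m.$$
Up to a negligible amount, this increase lies within $s^{0.41}$ of the cut, where $n^+\approx n\approx m$. The cut therefore changes $\int\varphi(w)$ by at most
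$$(1+m)\varphi'(m-b)+Cs^{-\gamma}(m+b)^k.$$
By (6), the last term adds $O(s^{-1-\gamma/2})$ to the drift.

Multiply by a weight $\omega(s)$, which will be $1$, $(\ln s)^8$, or $s^\epsilon$ with $\epsilon\le\kappa/2$. Apply Lemma 6 on successive slabs to the positive and negative parts of $\omega(1+n)\varphi'(n-b)$. Up to integrable errors, the cuts and the motion of $b$ contribute $\omega$ times
$$\big\langle\varphi'(w)[R(n)-R(b)]+C(\ln s)^{-3}|\varphi'(w)|R(n)\big\rangle.$$

Now $\ln[R(b)/R(n)]=\int_b^nx(1+x)^{-1}dx$. For $b\ge3$ this has the sign of $w$ and modulus at least $|w|/2$. The expression being averaged is therefore at most
$$k|w|^{k-1}R(b)\big[C(\ln s)^{-3}-c\min(1,|w|)\big].$$
Since $R(b)\sim1/s$, we obtain for a fixed large $t_0$
$$\omega(t)\Phi_k(t)\le C+\int_{t_0}^t\frac{\omega}{s}\Big[\Big(\frac{s\omega'}\omega+Cs^{-0.2}\Big)\Phi_k+\frac{C\langle1\rangle}{(\ln s)^{3k}}-c\big\langle|w|^{k-1}\min(1,|w|)\big\rangle\Big]ds.\tag{8}$$
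Lemma 1 bounds $\Phi_k(t_0)$. Also $\langle1\rangle_s\le C/\ln s$, by Lemma 4 and $\langle n\rangle\le1$. We use (8) three times.

1. With $\omega=1$, Gronwall's inequality shows that every $\Phi_k$ is bounded.
2. Take $k=4$ and $\omega=(\ln s)^8$. The negative term absorbs the $\omega'$ term where $|w|\le(c/8)\ln s$. The rest of $\Phi_4$ is at most $C(\ln s)^{-10}\Phi_{14}$. All remaining terms are integrable, so $\Phi_4\le C(\ln t)^{-8}$.
3. Take $k=2$ and $\omega=s^\epsilon$ with $\epsilon$ small. The $\omega'$ term is absorbed where $|w|\le1$, and the rest is bounded by $\Phi_4$. Hence $\Phi_2\le C(\ln t)^{-7}$.

Finally, (3) gives
$$|1-(1+b)(1-\rho)|=|\langle w\rangle|\le(\langle1\rangle\Phi_2)^{1/2}\le C(\ln t)^{-4}.$$
Since $b\sim\ln t$, we conclude that $1/(1-\rho)=1+b+O((\ln t)^{-3})$. ∎

## V. From Rods to Spheres: a Speed Limit

We now turn to the setting of [3]. Spheres of radius $1$ are offered at rate $\lambda$ per unit volume to an initially empty cubic torus of side $\ell\ge10$ and volume $V=\ell^3$. The volume fraction is $\eta(t)=\frac{4\pi}3N_t/V$, and $\eta_K=\pi/\sqrt{18}$ is its close-packed value.

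Between attempts, the spheres may move by any Markov kernel that preserves Lebesgue measure on the nonoverlapping configurations. We call such a rule *admissible*. Examples are Brownian motion, local or nonlocal Metropolis moves, and complete equilibration. The spheres may also carry internal variables drawn at birth from a fixed law, provided the product measure is preserved. This includes Newtonian dynamics with Maxwellian birth velocities.

**Theorem 2.** *There is a constant $C=C(\lambda)$ with the following properties.*

*(i) For every admissible rule and every $t$ with $100\le\ln t\le\ell$, with probability at least $1-e^{-V}$,*
$$\int_1^t\big(\eta_K-\eta(s)\big)\frac{ds}s\ \ge\ 3\eta_K\ln\ln t-C\ln\ln\ln t.\tag{9}$$

*(ii) The constant $3\eta_K$ is optimal. Under complete equilibration after each attempt, the integral is at most $3\eta_K\ln\ln t+C$, with probability tending to $1$ as $\ell\to\infty$.*

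In particular, no admissible rule can achieve $\eta_K-\eta(t)\le\theta/\ln t$ for all large $t$ in the large-volume limit when $\theta<\pi/\sqrt2$.

The proof uses the fact that tight configurations occupy little phase space, an idea going back to Salsburg and Wood [9]. The *gap* of a pair is its center distance minus $2$. Fix $K\ge1$. Call a configuration *$(M,\epsilon)$-rigid* if, for some $m\ge M$:

- there are $m$ pairs whose gaps are each less than $1$ and sum to at most $\epsilon V$;
- the Jacobian of these gaps with respect to some $m$ coordinates has modulus at least $K^{-V}$.

**Lemma 7 (rigidity takes time).** *Fix $t\ge1$, $M$ and $\epsilon\le1/10$. With probability at least $1-e^{-V}$, either the configuration at time $t$ is not $(M,\epsilon)$-rigid, or*
$$\int_1^t\big(\eta(t)-\eta(s)\big)\frac{ds}s\ge\frac{4\pi M}{3V}\ln\frac1\epsilon-C(\lambda,K)\ln\ln\frac1\epsilon.$$

*Proof.* Let $\mathcal B_N$ be the set of rigid unlabelled configurations of $N$ spheres. Divide the torus into cubes of side between $1/2$ and $1$, so that each holds at most one center. There are at most $C^V$ choices of occupied cubes, pairs and coordinates. Fix these choices and the remaining coordinates.

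The squared distances are quadratic. By Bézout's theorem, each vector of gaps has at most $2^m$ nondegenerate preimages. The gap vectors lie in a simplex of volume $(\epsilon V)^m/m!\le e^V\epsilon^M$. A change of variables gives
$$|\mathcal B_N|\le C^V\epsilon^M.\tag{10}$$

Next condition on the attempt times, prescribe which $N$ attempts are accepted, and label the spheres by birth. Consider the sub-probability density of the configuration on this event. An acceptance multiplies its supremum by at most $1/V$. Neither a rejection nor an admissible move can increase its supremum. The density is thus at most $V^{-N}$.

Average over the Poisson attempt times, which have rate $\lambda V$. On $\{N_t=N\}$, the birth times $t_1<\dots<t_N$ and the final positions have joint density at most $\lambda^N$.

The function $g(s)=[(s+e)\ln^2(s+e)]^{-1}$ has integral $1$ on $(0,\infty)$. Hence
$$\mathbb E\Big[\prod_ig(t_i);\ \text{rigid}\Big]\le\sum_N\lambda^N|\mathcal B_N|\le C^V\epsilon^M.$$
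By Markov's inequality, outside an event of probability $e^{-V}$, rigidity implies
$$\sum_i\big[\ln(t_i+e)+2\ln\ln(t_i+e)\big]\ge M\ln(1/\epsilon)-CV.$$

The integral in the lemma is $I=\frac{4\pi}{3V}\sum_i\max(0,\ln t_i)$. Jensen's inequality, applied to the double logarithms, gives
$$I+C\ln(2+I)\ge\frac{4\pi M}{3V}\ln\frac1\epsilon-C.$$
Since $M\le3N$, the claim follows. ∎

**Lemma 8 (dense packings are rigid).** *There are absolute constants $K,C$ such that every configuration with $\eta_K-\eta+1/\ell\le\delta$ is $(M,C\delta)$-rigid, with $4\pi M/(3V)=3\eta_K-C\delta$.*

*Proof.* We use two results of Hales on saturated packings of unit balls. Let $\Omega(x)$ be the Voronoi cell of a center $x$. Say that a function of the centers has *surface order* if its sum over $|x|\le r$ is bounded above by $O(r^2)$.

- (H1) [10, Sec. 1]. The neighborhood of $x$ determines a point of a compact space of "decomposition stars", which carries a continuous score $S$. For some $c_1>0$, the function $\sqrt{32}-|\Omega(x)|+c_1(S_{\max}-S(x))$ has surface order. The maximum is attained only when $x$ has twelve touching neighbors in the fcc or hcp arrangement.
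- (H2) [11, Secs. 6.3–6.4]. The sum $\mathcal L(x)=\sum_{x'\ne x}(2.52-|x-x'|)_+/0.52$ is at most $12$. For some $c_2>0$, the function $\sqrt{32}-|\Omega(x)|+c_2(12-\mathcal L(x))$ has surface order.

Saturate the configuration on the torus, extend it periodically, and average both functions over a period. This shows that at most $C\delta V$ spheres were added, and that
$$\sum_x(S_{\max}-S(x))+\sum_x(12-\mathcal L(x))\le C\delta V.\tag{11}$$

Fix a small tolerance. Call an original center *regular* if it is at least $3$ above the bottom face of the cube and has twelve original neighbors within that tolerance of an fcc or hcp arrangement. By compactness and (11), all but $C\delta V$ centers are regular.

In both exact arrangements, a thirteenth center must be at distance at least $2\sqrt2>2.52$. For regular $x$, the twelve gaps therefore sum to $0.52\,(12-\mathcal L(x))$. By (11), the total of these gaps over regular centers is at most $C\delta V$.

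Both arrangements consist of a planar hexagon and six further vectors whose convex hull has the origin in its interior. In any orientation, the strictly downward vectors span space. If the hexagon is horizontal, take the three vectors below it. Otherwise, take two downward vectors of the hexagon and one downward vector outside its plane. By compactness of the set of orientations, each regular center has three strictly lower neighbors whose directions have determinant at least $c$ in modulus.

For each regular center, select these three pairs and its own three coordinates. Ordered by height, the Jacobian matrix is block triangular. Its determinant has modulus at least $c^N$. ∎

*Proof of Theorem 2.* (i) If $\eta_K-\eta(t)\ge3\ln\ln t/\ln t$, then (9) follows because $\eta$ is nondecreasing. Otherwise, Lemma 8 makes the configuration rigid with $\epsilon=C\ln\ln t/\ln t$ and $4\pi M/(3V)=3\eta_K-O(\epsilon)$. Lemma 7 then gives (9). The bounded range of $t$ in which $\epsilon>1/10$ is covered by enlarging $C$.

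(ii) Let $Z_N$ be the volume of the unlabelled nonoverlapping configurations. We now write $\rho$ for the number density $N/V$, and put $\rho_K=1/\sqrt{32}$. The limit $f(\rho)=-\lim V^{-1}\ln Z_N$ exists and is convex on $(0,\rho_K)$ [12]. Dilating the fcc packing and letting each sphere move in a ball of radius $c\delta$ gives
$$-1\le f(\rho_K-\delta)\le3\rho_K\ln(1/\delta)+C.$$

Under equilibration, insertions succeed at rate $\lambda U_N$, where $U_N=(N+1)Z_{N+1}/Z_N$. Ginibre's inequality [13] states that $U_N\ge U_{N-1}-v_0$, with $v_0=32\pi/3$.

Suppose $U_N\le\epsilon V$ for some $N\le\rho V$, with $\epsilon<1/4$ fixed. The preceding $\lfloor\epsilon V/v_0\rfloor$ indices $j$ then satisfy $U_j\le2\epsilon V$. Since $U_0=V$, they also satisfy $j\ge V/(2v_0)$. Thus $Z_j/Z_{j+1}\ge1/(4v_0\epsilon)$ for all of them. If this occurs for arbitrarily large $\ell$, convexity forces $f'(\rho)\ge-\ln(4v_0\epsilon)$, where $f'$ is the right derivative.

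For large $\ell$, all insertion rates up to density $\rho$ are therefore at least $cVe^{-f'(\rho)_+}$. That density is reached by time $Ce^{f'(\rho)_+}$, with probability tending to $1$. Integrating over density levels, we obtain
$$\int_1^t\Big(\rho_K-\frac{N_s}V\Big)\frac{ds}s\le C+\int_0^{\rho_K-1/\ln t}f'(\rho)_+\,d\rho\le3\rho_K\ln\ln t+C.$$
Multiplying by $4\pi/3$ completes the proof. ∎

## VI. Discussion

For rods, the normal form (1) follows from the microscopic dynamics at every attempt rate. Slow insertion is unnecessary because the process becomes quasistatic by itself. At local density $m$, a hole offers a window of width about $m^{-1}$ for a time about $m^{-2}$. Depletion of holes is thus of relative order $m^{-3}$, which is the source of the error term in Theorem 1.

For spheres, Lemma 7 gives a reason for the slowdown that involves no equation of state: tight contacts must be paid for by late insertions. The lemma also applies to amorphous packings. Suppose the process approaches a density $\eta_J$ through configurations that are rigid with $M=(3-o(1))N$, a fixed $K$, and $\epsilon=O(\eta_J-\eta)$. The proof of Theorem 2(i) then gives (9) to leading order, with $\eta_J$ in place of $\eta_K$. For $\eta_J=0.644$ the constant is about $1.93$, consistent with the value $3.576\times0.644\simeq2.30$ in the model of [3]. This application depends on the rigidity hypothesis, whereas Theorem 2 is unconditional.

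Two questions remain open. We do not know whether Brownian spheres in three dimensions attain the speed limit, or even approach $\eta_K$. We have also treated only the critical case, so the parametric glass transition conjectured in [3] is not settled here.

## References

1. C. Sulem and P.-L. Sulem, *The Nonlinear Schrödinger Equation* (Springer, 1999).
2. S. J. Chapman, M. Kavousanakis, I. G. Kevrekidis and P. G. Kevrekidis, arXiv:2008.08968.
3. P. G. Kevrekidis, S. K. Kumar and I. G. Kevrekidis, *An exploding glass?*, arXiv:cond-mat/0301021.
4. G. Tarjus, P. Schaaf and J. Talbot, J. Chem. Phys. **93**, 8352 (1990).
5. V. Privman and M. Barma, J. Chem. Phys. **97**, 6714 (1992); see also V. Privman, arXiv:cond-mat/9503063, Eqs. (3.5)–(3.6).
6. P. L. Krapivsky and E. Ben-Naim, J. Chem. Phys. **100**, 6778 (1994).
7. T. E. Harris, J. Appl. Probab. **2**, 323 (1965).
8. D. Freedman, Ann. Probab. **1**, 910 (1973).
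9. Z. W. Salsburg and W. W. Wood, J. Chem. Phys. **37**, 798 (1962).
10. T. C. Hales, Ann. of Math. **162**, 1065 (2005); see also arXiv:math/9811078, Sec. 1.
11. T. C. Hales, *Dense Sphere Packings: A Blueprint for Formal Proofs* (Cambridge University Press, 2012).
12. D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969); M. E. Fisher and J. L. Lebowitz, Commun. Math. Phys. **19**, 251 (1970).
13. J. Ginibre, Phys. Lett. A **24**, 223 (1967).
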